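\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\GL}{GL}
\begin{document}
\title{Simple zeros of $L$-functions of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that, for every $n$, almost every product of $\zeta(s)$ with $n$
Dirichlet or modular $L$-functions has $\Omega(T\log T)$ simple zeros on the
critical line up to height $T$. We also find Hecke $L$-functions of
arbitrarily large degree that are non-zero at $\Omega(T\log T)$ of the zeros
of $\zeta(s)$.
\end{abstract}
\maketitle

\section{Introduction}
A product of distinct cuspidal $L$-functions over $\Q$ is expected to have
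only simple non-trivial zeros, with finitely many exceptions. For this, each
factor must have simple zeros, and different factors must not vanish together.
In degree $1$ we now know that more than two thirds of the zeros are simple and
on the critical line \cite{af}. In degree $2$, Booker \cite{booker}, building on
Conrey and Ghosh \cite{cg}, showed that the $L$-function of every holomorphic
newform has infinitely many simple zeros; see \cite{bck,bmn,df,mn,pc} for
extensions and quantitative forms. For the Dedekind zeta function of a quadratic
field, Conrey, Ghosh and Gonek found $\gg T^{6/11}$ simple zeros up to height
$T$ \cite{cgg1}, and a positive proportion on the Riemann Hypothesis
\cite{cgg2}. Beyond degree $2$ one can make examples by translating the factors
by generic amounts. Apart from these, we have found no unconditional example in
the literature with infinitely many simple zeros.

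In this paper we obtain examples in every degree, with the expected order of
magnitude. Let $\F$ be the set of $L$-functions of primitive Dirichlet
characters (including $\zeta$) and of holomorphic newforms of any weight, level
and nebentypus, normalized to have critical line $\Re(s)=\frac12$. Write
$N_G(T)$ for the number of simple zeros $\frac12+it$ of a function $G$ with
$0<t\le T$.

\begin{theorem}\label{products}
Let $L$ be a primitive Dirichlet $L$-function and let $n\ge1$. There are
$c,C>0$, depending only on $L$ and $n$, such that for every finite set
$X\subset\F$ we have
$$
\limsup_{T\to\infty}\frac{N_{LF_1\cdots F_n}(T)}{T\log T}\ge c
$$
for all but at most $C|X|^{n-1}$ of the tuples $(F_1,\ldots,F_n)\in X^n$.
\end{theorem}

The method of \cite{booker} depends on a transformation law for additive twists
that is special to degree $2$, and asymptotics for the mean square are unknown in
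higher degree. Our proof never estimates the product at all. We use a mollifier
to show that many members of $\F$ can seldom vanish at the same point, wherever
that point may be. The rest is combinatorics.

With a stronger combinatorial input we can make the factors fit together into a
single $L$-function over a number field. If $F\in\F$ and $\chi$ is a primitive
Dirichlet character, let $F\otimes\chi\in\F$ be the twist. If $K/\Q$ is abelian
and $H$ is the corresponding group of characters, put
$$
F_K(s,\chi)=\prod_{\psi\in H}(F\otimes\chi\psi)(s).
$$
This is the $L$-function of the base change of $F\otimes\chi$ to $K$. For
$F=\zeta$ it is the Hecke $L$-function of $\chi\circ N_{K/\Q}$.

\begin{theorem}\label{fields}
Let $F\in\F$ and let $A$ be a non-trivial finite abelian group. There are
infinitely many Galois extensions $K/\Q$ with group $A$ for which the following
holds. For some Dirichlet character $\chi$, some $c>0$ and arbitrarily large
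$T$, the function $F_K(s,\chi)$ is non-zero at $cT\log T$ or more of the simple
zeros $\frac12+it$ of $\zeta(s)$ with $0<t\le T$.
\end{theorem}

Thus $\zeta(s)F_K(s,\chi)$ has $\Omega(T\log T)$ simple zeros, and
$F_K(s,\chi)/\zeta(s)$ has $\Omega(T\log T)$ poles. The arguments of converse
theorem type that produce poles of such quotients, as in \cite{ldata,no}, need
the degree of the quotient to be at most $2$; here it is arbitrarily large. For
recent work on the non-vanishing of one Dirichlet $L$-function, or of a linear
combination, at the zeros of another $L$-function, see \cite{bl,banks}.

One would like to remove the factor $\zeta(s)$. We can do so under standard
hypotheses on individual $L$-functions of degree $1$. Nothing is assumed about
the relative position of the zeros of different $L$-functions.

\begin{theorem}\label{hecke}
Suppose that for every real primitive character $\chi$, including the trivial
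one, $L(s,\chi)$ satisfies the Riemann Hypothesis and all but $o(T\log T)$ of its
zeros up to height $T$, counted with multiplicity, are simple. Then for every
$r\ge1$ there are a number field $K$ of degree $2^r$ and a quadratic Hecke
character $\eta$ of $K$ such that $L(s,\eta)$ has $\Omega(T\log T)$ simple zeros
up to height $T$.
\end{theorem}

These results fall short of the main open problem in the subject. All of our
$L$-functions factor over $\Q$, and we prove nothing about cusp forms on
$\GL_n$ over $\Q$ with $n\ge3$. Also, as in \cite{cg}, our lower bounds for a
fixed function hold only along a sequence of heights. The proofs do not identify
the exceptional tuples in Theorem~\ref{products}, nor the fields in
Theorems~\ref{fields} and~\ref{hecke}.

\subsection*{Notation}
Throughout, $T$ is large, $\LL=\log T$ and $\ell(x)=\LL^{-1}\log x$. The symbol
$\E$ denotes an average. A set of real numbers is \emph{well spaced} if it lies
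in $(T/4,T]$ and any two of its points differ by at least $1/\LL$.

For $F\in\F$ we write
$$
F(s)=\sum_{n=1}^\infty\lambda_F(n)n^{-s}
\quad\text{and}\quad
\frac1{F(s)}=\sum_{n=1}^\infty\mu_F(n)n^{-s}.
$$
Both sequences are bounded by the divisor function (by Deligne and
Deligne--Serre in the modular case), and $\mu_F(p)=-\lambda_F(p)$. Let
$d_F\in\{1,2\}$ be the degree, $q_F$ the conductor and $\bar F\in\F$ the dual of
$F$, and write the functional equation as $F(s)=\Xi_F(s)\bar F(1-s)$.

The Rankin--Selberg convolution of $F$ and $\bar G$ has a simple pole at $s=1$ if
$F=G$, and is otherwise holomorphic and non-zero there \cite{shahidi}. Hence
\begin{equation}\label{rs}
\sum_p\frac{\lambda_F(p)\overline{\lambda_G(p)}}{p^{1+z}}
-\mathbf{1}_{F=G}\log\frac1z
\quad\text{has a finite limit as $z\to0$ with $\Re(z)>0$.}
\end{equation}

Our supply of simple zeros comes from a theorem of Lamzouri
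\cite[Thm.~1.1 and Rem.~1.6]{lamzouri}. For each primitive Dirichlet
$L$-function $L$ there is a $c>0$ such that, for large $T$, more than half of the
ordinates in $(0,T]$, listed with multiplicity, are further than $c/\LL$ from
both neighbours. Such zeros are simple and on the critical line. Only a
proportion $\frac14+o(1)$ of the ordinates lie below $T/4$. After thinning out
the others, we obtain for each large $T$ a well-spaced set $S_0$ such that
\begin{equation}\label{base}
|S_0|\ge\alpha_0T\LL
\quad\text{and}\quad
\tfrac12+it\text{ is a simple zero of $L$ for every }t\in S_0,
\end{equation}
where $\alpha_0>0$ depends only on $L$.

\section{Proofs of Theorems~\ref{products} and~\ref{fields}}
Both theorems follow from the next bound for common zeros, which is proved in
Section~\ref{propsection}.

\begin{proposition}\label{common}
There is an absolute constant $C_0$ with the following property. Let
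$X\subset\F$ be finite and non-empty, and let $T$ be sufficiently large in terms
of $X$. If $S$ is well spaced and $F(\frac12+it)=0$ for all $F\in X$ and
$t\in S$, then
$$
|S|\le C_0\frac{T\LL}{|X|}.
$$
\end{proposition}

It is important that $S$ is arbitrary. This allows us to apply the proposition
repeatedly, to sets that depend on earlier choices.

\subsection*{Proof of Theorem~\ref{products}}
Starting from $\alpha_0$, define
$$
R_j=\lfloor2C_0/\alpha_j\rfloor+1,\qquad
\alpha_{j+1}=\frac{\alpha_j}{2R_j}.
$$
Take $T$ so large that \eqref{base} holds and Prop.~\ref{common} applies to every
non-empty subset of $X$.

Let $S$ be well spaced with $|S|\ge\alpha_jT\LL$. Call $F\in X$ \emph{bad for
$S$} if $F(\frac12+it)\ne0$ for fewer than $|S|/(2R_j)$ points $t\in S$. If $R_j$
functions were bad, they would vanish together at half of the points of $S$ or
more. Prop.~\ref{common} would then give $\alpha_j/2\le C_0/R_j$, which is false.
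So fewer than $R_j$ functions are bad for $S$.

Given $(F_1,\ldots,F_n)\in X^n$, let $S_j$ be the set of $t\in S_0$ such that
none of $F_1,\ldots,F_j$ vanishes at $\frac12+it$. If $|S_j|\ge\alpha_jT\LL$,
then $|S_{j+1}|\ge\alpha_{j+1}T\LL$ for all but at most $R_j$ choices of
$F_{j+1}$. Every point of $S_n$ gives a simple zero of $LF_1\cdots F_n$. Put
$c=\alpha_n$ and $C=R_0+\cdots+R_{n-1}$. Then, for every large $T$, at most
$C|X|^{n-1}$ tuples satisfy
$$
N_{LF_1\cdots F_n}(T)<cT\log T.
$$
A tuple that violates the conclusion of the theorem satisfies this inequality for
all large $T$. As $X^n$ is finite, there are at most $C|X|^{n-1}$ such tuples.
\qed

\subsection*{Proof of Theorem~\ref{fields}}
A \emph{combinatorial line} in $A^k$ is obtained by letting a non-empty set of
coordinates run through $A$ together while the others stay fixed. In particular,
it is a coset of a subgroup isomorphic to $A$. The density Hales--Jewett theorem
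of Furstenberg and Katznelson \cite{fk} says that, given $\beta>0$, every subset
of $A^k$ of density at least $\beta$ contains a combinatorial line once $k$ is
large in terms of $|A|$ and $\beta$.

Take $L=\zeta$ in \eqref{base} and put $R=\lceil4C_0/\alpha_0\rceil$. Fix $k$ so
large that $|A|^k\ge R$ and the theorem just quoted applies with $\beta=1/(2R)$.
Choose a group $\Gamma\cong A^k$ of primitive Dirichlet characters with
conductors prime to $q_F$. This can be done by assigning to each cyclic factor
$\Z/e\Z$ its own large prime $p\equiv1\pmod e$. The twists $F\otimes\chi$,
$\chi\in\Gamma$, are distinct, since twisting $F$ by a non-trivial element of
$\Gamma$ changes its conductor.

For $t\in S_0$ let
$$
E_t=\{\chi\in\Gamma:(F\otimes\chi)(\tfrac12+it)\ne0\},
$$
and let $S'$ be the set of $t\in S_0$ with $|E_t|<\beta|\Gamma|$. For $t\in S'$,
a uniformly random $R$-element subset of $\Gamma$ misses $E_t$ with probability
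at least $1-R\beta=\frac12$. By Prop.~\ref{common}, if $T$ is large then each
$R$-element subset misses $E_t$ for at most $C_0T\LL/R$ values of $t\in S_0$.
Therefore
$$
|S'|\le2C_0T\LL/R\le\tfrac12\alpha_0T\LL.
$$
So there are at least $\frac12\alpha_0T\LL$ points $t\in S_0$ for which $E_t$
contains a combinatorial line. The number of lines does not depend on $T$. Hence
one line $\chi H$, with $H\cong A$, is contained in $E_t$ for $\gg T\LL$ points
$t\in S_0$, for arbitrarily large $T$.

The field $K$ with character group $H$ has Galois group isomorphic to $A$, and
$F_K(\frac12+it,\chi)\ne0$ at all of these points. Repeating the construction
with disjoint sets of primes gives infinitely many fields.
\qed

\section{Proof of Theorem~\ref{hecke}}
We now need a point at which exactly one character in a coset has a zero, and
density alone does not provide this. We show that if such points were rare, then
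the zeros would depend on the character in a way that is detected by a Gowers
norm. The explicit formula rules that out.

Fix $r$ and let $k$ be large. Let $\Gamma\cong(\Z/2\Z)^k$ be the group generated
by the Legendre symbols modulo $k$ distinct odd primes. We write $\Gamma$
additively and let $\chi_x$ be the primitive character corresponding to
$x\in\Gamma$. In this section implied constants depend only on $r$, and $o(1)$
refers to $T\to\infty$ with all other parameters fixed.

Let $\omega$ range over $\{0,1\}^r$ and $h$ over $\Gamma^r$. For
$f:\Gamma\to\R$, the Gowers norm is defined by
$$
\|f\|_{U^r}^{2^r}=\E_{x,h}\prod_\omega f(x+\omega\cdot h).
$$
We use the standard inequalities \cite{gowers}, \cite[\S5]{gt}
\begin{equation}\label{gcs}
|\E_xf(x)|\le\|f\|_{U^r},\qquad
\Bigl|\E_{x,h}\prod_\omega f_\omega(x+\omega\cdot h)\Bigr|
\le\prod_\omega\|f_\omega\|_{U^r}.
\end{equation}
For $V\subset\Gamma$, put $g=1-\mathbf{1}_V$ and
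$$
D_V(x)=\E_h\prod_{\omega\ne0}g(x+\omega\cdot h)\in[0,1].
$$
The second part of the following lemma is Green and Tao's estimate for products
of dual functions \cite[\S6]{gt}.

\begin{lemma}\label{dual}
Let $0<\varepsilon<1$ and let $m$ be a positive integer with
$(1-\varepsilon)^m\le\varepsilon$. Then
$$
\E_x\bigl|\mathbf{1}_V-(1-D_V)^m\bigr|
\le m\,\E_x\mathbf{1}_VD_V+2\varepsilon^{2^{-r}},
$$
and $|\E_xf(1-D_V)^m|\le2^m\|f\|_{U^r}$ for every $f:\Gamma\to\R$.
\end{lemma}
\begin{proof}
On $V$ we have $0\le1-(1-D_V)^m\le mD_V$. Let
$E=\{x\notin V:D_V(x)<\varepsilon\}$. Outside $V\cup E$ we have
$(1-D_V)^m\le\varepsilon$. Since $\mathbf{1}_E\le g$, \eqref{gcs} gives
$$
(\E_x\mathbf{1}_E)^{2^r}\le\|\mathbf{1}_E\|_{U^r}^{2^r}
\le\E_x\mathbf{1}_ED_V\le\varepsilon.
$$
This proves the first claim.

For the second it is enough to show that $|\E_xfD_V^j|\le\|f\|_{U^r}$ for
$j\ge0$. Write $D_V^j$ as an average over $h^{(1)},\ldots,h^{(j)}\in\Gamma^r$,
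add the same $h$ to each of these, and average over $h$ as well. For fixed
$h^{(1)},\ldots,h^{(j)}$ we obtain the second expression in \eqref{gcs}, with
$f_0=f$ and $f_\omega(y)=\prod_ig(y+\omega\cdot h^{(i)})$ for $\omega\ne0$. The
latter functions are bounded by $1$.
\end{proof}

Suppose that the theorem fails for this $r$. Let $\gamma$ range over the distinct
numbers in $(0,3T]$ for which
$$
V_\gamma=\{x\in\Gamma:L(\tfrac12+i\gamma,\chi_x)=0\}
$$
is non-empty, and write $D_\gamma=D_{V_\gamma}$. We claim that, for large $T$,
\begin{equation}\label{few}
\sum_\gamma\E_x\mathbf{1}_{V_\gamma}D_\gamma\ll2^{-k}T\LL.
\end{equation}
The left side is the average over $(x,h)$ of the number of $\gamma$ such that
$x\in V_\gamma$ and $x+\omega\cdot h\notin V_\gamma$ for all $\omega\ne0$. This
number is zero unless $h_1,\ldots,h_r$ generate a group $H$ of order $2^r$. The
case $x\in H$ has probability at most $2^{r-k}$, and the number is always
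$O(T\LL)$. If $x\notin H$, then $\prod_\omega L(s,\chi_{x+\omega\cdot h})$ is the
$L$-function of a quadratic Hecke character of the field with character group
$H$. Each $\gamma$ counted gives a simple zero of this function, unless it gives
a multiple zero of $L(s,\chi_x)$. So the number is $o(T\LL)$ in this case, and
\eqref{few} follows.

Call $\gamma$ \emph{dense} if $|V_\gamma|\ge2^{-r-1}|\Gamma|$. If $\gamma$ is not
dense then $D_\gamma\ge\frac12$ everywhere, because $x+\omega\cdot h$ is
uniformly distributed for each $\omega\ne0$. Hence \eqref{few} gives
\begin{equation}\label{sparse}
\sum_{\gamma\text{ not dense}}\E_x\mathbf{1}_{V_\gamma}\ll2^{-k}T\LL.
\end{equation}

Put $\theta=2^{-r-2}$. Fix an even Schwartz function $\phi\ge0$ such that
$\hat\phi(u)=\int\phi(v)e^{-iuv}\,dv$ is supported in $[-\theta,\theta]$ and
$\hat\phi(0)=2\pi$. With $\varepsilon$ and $m$ as in Lemma~\ref{dual}, define
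$$
Y(t,x)=\sum_{L(\frac12+i\tau,\chi_x)=0}\phi\bigl((\tau-t)\LL\bigr),\qquad
Y^*(t,x)=\sum_{\gamma\text{ dense}}(1-D_\gamma(x))^m\phi\bigl((\gamma-t)\LL\bigr),
$$
where the first sum runs over all non-trivial zeros, with multiplicity. Norms
$\|\cdot\|_p$ refer to the uniform probability measure on $[T,2T]\times\Gamma$.
Zeros with $\tau\notin(0,3T]$ and multiple zeros contribute $o(1)$ to $Y$ in
$L^1$. So \eqref{few}, \eqref{sparse} and Lemma~\ref{dual} yield
\begin{equation}\label{close}
\|Y-Y^*\|_1\ll m2^{-k}+\varepsilon^{2^{-r}}+o(1).
\end{equation}

By the explicit formula \cite[\S5.5]{ik},
$$
Y(t,x)=1-\frac1{\pi\LL}\sum_n\frac{\Lambda(n)\chi_x(n)}{\sqrt n}
\hat\phi(\ell(n))\cos(t\log n)+o(1).
$$
The higher prime powers contribute $O(1)$ uniformly and $o(1)$ in mean square.
Hence $\|Y-1+B\|_4=o(1)$, where
$$
B(t,x)=\sum_pb_p\chi_x(p)(p^{it}+p^{-it}),\qquad
b_p=\frac{\hat\phi(\ell(p))\log p}{2\pi\LL\sqrt p}.
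$$
We have $\max_p|b_p|=o(1)$. The prime number theorem in progressions gives
$$
2\sum_pb_p^2\chi_x(p)\chi_y(p)=v\mathbf{1}_{x=y}+o(1),\qquad
v=\frac1{2\pi^2}\int_0^\theta u\hat\phi(u)^2\,du>0.
$$
Let $J\le2^{r+1}$ and expand $\E_t\prod_{j=1}^JB(t,x_j)$. The terms that
oscillate in $t$ contribute $O(T^{3J\theta/2-1})=o(1)$. In the remaining terms
the primes occur in pairs, and those in which some prime occurs four or more
times contribute $o(1)$. Thus
\begin{equation}\label{wick}
\E_t\prod_{j=1}^JB(t,x_j)
=\sum_{\text{pairings}}\ \prod_{\text{pairs }\{i,j\}}v\mathbf{1}_{x_i=x_j}+o(1).
\end{equation}
In particular $\|B\|_4\ll1$, $\|Y\|_4\ll1$ and $\E_{t,x}BY=-v+o(1)$. Two given
vertices of a random cube $(x+\omega\cdot h)_\omega$ coincide with probability
$2^{-k}$, so \eqref{wick} also gives
\begin{equation}\label{uniform}
\E_t\|B(t,\cdot)\|_{U^r}^{2^r}\ll2^{-k}+o(1).
\end{equation}

By the definition of a dense point,
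$$
0\le Y^*(t,x)\le\sum_{\gamma\text{ dense}}\phi\bigl((\gamma-t)\LL\bigr)
\le2^{r+1}\E_yY(t,y),
$$
so $\|Y^*\|_4\ll1$. Using this bound for the middle sum together with
Lemma~\ref{dual}, the Cauchy--Schwarz inequality and \eqref{uniform}, we get
$$
|\E_{t,x}BY^*|\ll2^m\,\E_t\bigl(\|B(t,\cdot)\|_{U^r}\,\E_yY(t,y)\bigr)
\ll2^{m-k/2^r}+o(1).
$$
Finally, $\|Y-Y^*\|_2\le\|Y-Y^*\|_1^{1/3}\|Y-Y^*\|_4^{2/3}$. Inserting
\eqref{close} and letting $T\to\infty$, we conclude that
$$
v\ll\bigl(m2^{-k}+\varepsilon^{2^{-r}}\bigr)^{1/3}+2^{m-k/2^r}.
$$
Here $v$ depends only on $r$. Choosing $\varepsilon$ small, then $m$, and then
$k$ large gives a contradiction.
\qed

\section{Proof of Proposition~\ref{common}}\label{propsection}
Passing to a subset of $X$ of at least half the size, we may assume that all its
members have the same degree $d$. Put $\delta=\frac1{100}$. Fix a smooth real
function $U$ supported in $[-\delta,\delta]$ with $U(0)=1$, and set
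$$
M_F(s)=\sum_m\mu_F(m)U(\ell(m))m^{-s},\qquad
\Phi(s)=\E_{F\in X}F(s)M_F(s)-1.
$$
Fix a smooth $w\ge0$ supported in $[\frac18,2]$ and equal to $1$ on
$[\frac15,\frac32]$. For functions of $t$, write
$$
\langle A,B\rangle=\frac1T\int_\R w(t/T)A(t)\overline{B(t)}\,dt,\qquad
\|A\|^2=\langle A,A\rangle.
$$
We shall prove that, for $T$ large in terms of $X$,
\begin{equation}\label{meansquare}
\|\Phi(\sigma+it)\|^2\ll\frac1{|X|}
\quad\text{whenever }|\sigma-\tfrac12|\le\frac1\LL,
\end{equation}
with an absolute implied constant.

This implies the proposition. Indeed, $\Phi(\frac12+it)=-1$ for $t\in S$, and the
open discs of radius $1/(2\LL)$ about these points are disjoint. Since $|\Phi|^2$
is subharmonic,
$$
\frac{\pi|S|}{4\LL^2}
\le\int_{|\sigma-\frac12|\le1/\LL}T\|\Phi(\sigma+it)\|^2\,d\sigma
\ll\frac{T}{\LL|X|}.
$$

Mollifiers of this type go back to Selberg. They were used to prove non-vanishing
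at prescribed points of the critical line by Li and Radziwi\l\l\ \cite{lr}, and
the mollified mean square of a single modular $L$-function is evaluated in
\cite{bernard,at}. For \eqref{meansquare} we also need the correlation between
different $L$-functions. We use weights that are smooth on the logarithmic scale,
as in \cite[App.~D]{gt2}, so that \eqref{rs} suffices for the diagonal terms.

From now on $s=\sigma+it$ with $|\sigma-\frac12|\le1/\LL$ and
$T/8\le t\le2T$. All estimates are uniform in this range. Fix a smooth real
function $V$ with $V(x)=1$ for $x\le\frac d2-\delta$ and $V(x)=0$ for
$x\ge\frac d2+\delta$, and put $\mathfrak{q}_F=q_F(t/2\pi)^d$.

\begin{lemma}\label{afe}
There is a constant $\omega_F$ of modulus $1$ such that
$$
F(s)=\sum_n\frac{\lambda_F(n)}{n^s}V(\ell(n))
+\omega_F\mathfrak{q}_F^{\frac12-s}e^{idt}
\sum_n\frac{\overline{\lambda_F(n)}}{n^{1-s}}
\bigl(1-V(\ell(\mathfrak{q}_F/n))\bigr)+O_F(T^{-2/5}).
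$$
\end{lemma}
\begin{proof}
Let $\widetilde V(u)=-u^{-1}\int V'(x)e^{ux}\,dx$. Its only pole is at $u=0$,
with residue $1$. It decays rapidly in vertical strips, and for $\Re(u)\le-1$
we have
$\widetilde V(u)\ll_j e^{(d/2-\delta)\Re(u)}|u|^{-j}$ for every $j$. Moreover,
$$
\frac1{2\pi i}\int_{\Re(u)=c}\widetilde V(u)e^{-ux}\,du
=\begin{cases}V(x)&\text{if }c>0,\\V(x)-1&\text{if }c<0.\end{cases}
$$
Writing $z=u/\LL$, the first sum in the lemma is therefore
$\frac1{2\pi i}\int_{\Re(z)=1}F(s+z)\widetilde V(u)\,du$. Move the contour to
$\Re(z)=-\frac12-\delta$. The residue at $u=0$ is $F(s)$. When $F=\zeta$ there is
also a pole at $z=1-s$, whose residue is negligible by the decay of
$\widetilde V$.

On the new line we apply the functional equation; the series for
$\bar F(1-s-z)$ converges absolutely there. For a suitable $\omega_F$ we have
$$
\Xi_F(s+z)=\omega_F\mathfrak{q}_F^{\frac12-s-z}e^{idt}
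\bigl(1+O_F((1+|z|)^4/T)\bigr).
$$
For $|z|\le\sqrt T$ this is Stirling's formula. For larger $|z|$ it follows from
the bound $\Xi_F(s+z)\ll_F(T+|z|)^{d(1/2-\Re(s+z))}$. The main term, integrated
term by term, gives the second sum in the lemma. The error contributes
$$
\ll_F T^{-1+d(\frac12+\delta)-(\frac d2-\delta)(\frac12+\delta)}
\le T^{-1+(1+\delta)(\frac12+\delta)}\le T^{-2/5}.\qedhere
$$
\end{proof}

Put $\kappa=(\sigma-\frac12)\LL\in[-1,1]$. For $x\ge0$ define
$$
f(x)=e^{-\kappa x}V(x),\qquad
f_0(x)=e^{-\kappa x}U(x),\qquad
f_F(x)=e^{\kappa x}\bigl(1-V(\ell(\mathfrak{q}_F)-x)\bigr).
$$
Extend these to $x<0$ by multiplying the same formulas by a fixed smooth cutoff.
For large $T$ they are then supported in $[-1,\frac d2+2\delta]$, and each of
their derivatives is bounded independently of $F$ and $T$. The function $f_F$
also depends on $t$, with $\partial_t^jf_F\ll_jT^{-j}$. Let
\begin{align*}
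P_F(t)&=\sum_{n,m}\frac{\lambda_F(n)\mu_F(m)}{\sqrt{nm}}
f(\ell(n))f_0(\ell(m))(nm)^{-it},\\
Q_F(t)&=\sum_{n,m}\frac{\overline{\lambda_F(n)}\mu_F(m)}{\sqrt{nm}}
f_F(\ell(n))f_0(\ell(m))\Bigl(\frac n{mq_F}\Bigr)^{it}.
\end{align*}
Since $M_F(s)\ll T^\delta$, Lemma~\ref{afe} gives
\begin{equation}\label{split}
\Phi(s)=\E_F(P_F-1)
+\Bigl(\frac t{2\pi}\Bigr)^{d(\frac12-s)}e^{idt}\,\E_Fc_FQ_F+o(1),
\end{equation}
where $c_F=\omega_Fq_F^{1/2-\sigma}$ satisfies $|c_F|\le2$ for large $T$. The
factor in front of the second average is at most $e^2$ in modulus.

\begin{lemma}\label{orth}
Let $F,G\in\F$ have degree $d$. If $F\ne G$, then
$\langle P_F-1,P_G-1\rangle$ and $\langle Q_F,Q_G\rangle$ tend to $0$ as
$T\to\infty$. If $F=G$, they are bounded by an absolute constant once $T$ is
large in terms of $F$.
\end{lemma}
\begin{proof}
Integration by parts gives $\langle P_F,1\rangle=\int w+o(1)$. So it suffices to
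show that, for $F\ne G$,
$$
\langle P_F,P_G\rangle=\int w+o(1),\qquad\langle Q_F,Q_G\rangle=o(1),
$$
and that both quantities are absolutely bounded for $F=G$. We call these cases
$P$ and $Q$.

Expand each as a sum over $n,m,n',m'$. The oscillating factor is
$(an/bn')^{\mp it}$, where $a/b$ is the reduced form of $m/m'$ in case $P$ and of
$m'q_G/(mq_F)$ in case $Q$. Note that $ab\ll_{F,G}mm'$ and
$an,bn'\ll_{F,G}T^{d/2+3\delta}$.

\smallskip
\emph{The terms with $an\ne bn'$.} Here implied constants may depend on $F$, $G$
and a small $\varepsilon>0$. By repeated integration by parts in $t$, we may
discard all terms with $|\log(an/bn')|>T^{\varepsilon-1}$. If $d=1$, no terms
remain.

For $d=2$ we use the following case of a theorem of Harcos
\cite[Thm.~1]{harcos}. Let $\lambda,\lambda'$ be the normalized coefficients of
two fixed cusp forms of any level and nebentypus. Let $Y,R\ge1$, and let $g$ be a
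smooth function supported in $[Y/4,4Y]^2$ with
$\partial_x^i\partial_y^jg\ll_{i,j}(R/Y)^{i+j}$. Then, uniformly in coprime
$a,b\ge1$ and $h\ne0$,
\begin{equation}\label{harcos}
\sum_{an-bn'=h}\lambda(n)\lambda'(n')g(an,bn')\ll R^{11/10}Y^{9/10+\varepsilon}.
\end{equation}

Write $x=an$, $y=bn'$ and $h=x-y$. By a smooth dyadic partition of unity we may
restrict to $x\in[Y/2,2Y]$, where $Y\ll T^{1+3\delta}$. Only
$0<|h|\ll YT^{\varepsilon-1}$ need be considered, so we may also insert a smooth
cutoff in $y$ supported in $[Y/4,4Y]$. Fix $t,m,m'$ and $h$. Let $g(x,y)$ be the
product of these cutoffs, the weights attached to $n=x/a$ and $n'=y/b$, and
$$
\frac Y{\sqrt{xy}}\Bigl(1+\frac hy\Bigr)^{\mp it}.
$$
Since $t|h|/Y\ll T^\varepsilon$, we may take $R=T^\varepsilon$ in
\eqref{harcos}. The sum over $n,n'$, including the factor $(nn')^{-1/2}$, is thus
$\ll\sqrt{ab}\,Y^{-1/10}T^{O(\varepsilon)}$. Now sum over $h$ and $Y$, and over
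$m,m'\le T^\delta$ with the weight $|\mu_F(m)\mu_G(m')|/\sqrt{mm'}$. The total is
$$
\ll T^{2\delta+\frac9{10}(1+3\delta)-1+O(\varepsilon)}=o(1).
$$

\smallskip
\emph{The terms with $an=bn'$.} We evaluate these for each fixed $t$. Let
$\psi_1,\ldots,\psi_4$ be the weights attached to $n,m,n',m'$. By Fourier
inversion,
$$
\psi_j(\ell(n))=\int_\R\Psi_j(\xi_j)n^{-z_j}\,d\xi_j,\qquad
z_j=\frac{1+i\xi_j}{\LL},
$$
where $\int\Psi_j=\psi_j(0)$ and $\Psi_j(\xi)\ll_N(1+|\xi|)^{-N}$ for every $N$,
with constants independent of $F$ and $G$. The sum of the diagonal terms is
\begin{equation}\label{diag}
\int_{\R^4}Z(z_1,z_2,z_3,z_4)\prod_{j=1}^4\Psi_j(\xi_j)\,d\xi_j,
\end{equation}
where $Z$ is, respectively,
\begin{align*}
Z^P&=\sum_{nm=n'm'}
\frac{\lambda_F(n)\mu_F(m)\overline{\lambda_G(n')\mu_G(m')}}
{n^{\frac12+z_1}m^{\frac12+z_2}(n')^{\frac12+z_3}(m')^{\frac12+z_4}},\\
Z^Q&=\sum_{nm'q_G=n'mq_F}
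\frac{\overline{\lambda_F(n)}\mu_F(m)\lambda_G(n')\overline{\mu_G(m')}}
{n^{\frac12+z_1}m^{\frac12+z_2}(n')^{\frac12+z_3}(m')^{\frac12+z_4}}.
\end{align*}
Each is an Euler product $\prod_pZ_p$ whose factors converge absolutely for
$\Re(z_j)\ge0$. For $p\nmid q_Fq_G$ we have $Z_p=1+x_p+O(p^{-2})$, where
\begin{align*}
x_p^P&=\frac{\lambda_F(p)\overline{\lambda_G(p)}}p
(p^{-z_1}-p^{-z_2})(p^{-z_3}-p^{-z_4}),\\
x_p^Q&=\frac{\overline{\lambda_F(p)}\lambda_G(p)}{p^{1+z_1+z_3}}
+\frac{\lambda_F(p)\overline{\lambda_G(p)}}{p^{1+z_2+z_4}}
-\frac{|\lambda_F(p)|^2}{p^{1+z_1+z_2}}
-\frac{|\lambda_G(p)|^2}{p^{1+z_3+z_4}}.
\end{align*}
Define $x_p$ by these formulas for all $p$. Then
$$
Z=\mathcal{H}\exp\Bigl(\sum_px_p\Bigr),\qquad
\mathcal{H}=\prod_pZ_pe^{-x_p},
$$
and $\mathcal{H}$ is bounded and continuous for $\Re(z_j)\ge0$. In particular
$Z\ll_{F,G}\LL^{16}$ in \eqref{diag}. At a cost of $o(1)$ we may therefore
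restrict to $|\xi_j|\le\sqrt\LL$, and then $z_j\to0$ uniformly.

The sequences $\lambda_F$ and $\mu_F$ are inverse under Dirichlet convolution. So
in case $P$ we have $Z_p=1$ and $x_p=0$ at $z=0$, whence $\mathcal{H}(0)=1$. The
same holds in case $Q$ when $F=G$, as one sees by grouping $n$ with $m'$ and $n'$
with $m$.

Now apply \eqref{rs} to the four sums that make up $\sum_px_p$. If $F\ne G$, the
four limits cancel in case $P$, and we obtain
$$
Z^P=1+o(1),\qquad Z^Q\ll_{F,G}|z_1+z_2|\,|z_3+z_4|=o(1).
$$
Since $f(0)=f_0(0)=1$, the integral \eqref{diag} is $1+o(1)$ in case $P$ and
$o(1)$ in case $Q$. If $F=G$, the four limits cancel in both cases, and
$$
Z^P\sim\frac{(z_1+z_4)(z_2+z_3)}{(z_1+z_3)(z_2+z_4)},\qquad
Z^Q\sim\frac{(z_1+z_2)(z_3+z_4)}{(z_1+z_3)(z_2+z_4)}.
$$
Both fractions are at most $(1+\max_j|\xi_j|)^2$ in modulus. So \eqref{diag} is
bounded by an absolute constant for large $T$. Integrating against
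$w(t/T)\,dt/T$ completes the proof.
\end{proof}

To finish, expand the squares of the two averages in \eqref{split}. Of the
$|X|^2$ pairs $(F,G)$, only $|X|$ have $F=G$. So Lemma~\ref{orth} gives
$$
\|\Phi(\sigma+it)\|^2\ll\|\E_F(P_F-1)\|^2+\|\E_Fc_FQ_F\|^2+o(1)
\ll\frac1{|X|}+o(1).
$$
This proves \eqref{meansquare}, and with it Prop.~\ref{common}.
\qed

\end{document}
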